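# Multiserver Scheduling Within a Load-Independent Additive Constant of Resource Pooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimization of mean response time in the M/G/$k$ queue with known job sizes and preemption. The natural benchmark is the pooled system, in which a single server of the same total speed uses the shortest remaining processing time (SRPT) rule. The available general bounds place $k$-server SRPT within an additive term of order $\log\frac1{1-\rho}$ of this benchmark, where $\rho$ is the load. We show that the logarithm is a real feature of SRPT, but that a different policy removes it. For every size distribution with finite mean and every $\rho<1$, we construct a threshold policy whose mean response time exceeds the pooled optimum by at most $800k^2$ mean job sizes. Every admissible policy loses at least $(k-1)/2$ mean job sizes, so for fixed $k$ this is the exact order of the optimal loss. In contrast, the loss of $k$-server SRPT tends to infinity in heavy traffic for every unbounded size distribution with a finite moment of some order greater than two. Our policy keeps safety stocks of short jobs, and it may idle a server to replenish them.

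**AMS 2020 subject classifications:** Primary 60K25, 68M20, 90B36; secondary 90B22.

**Keywords:** Multiserver queues, SRPT, heavy traffic, resource pooling, threshold policies, safety stocks.

## 1. Introduction

Many computer and service systems consist of several identical servers that share one stream of jobs. A basic design objective is to schedule the jobs so that their mean response time is small. With one server and known job sizes the problem is completely understood. The SRPT rule is optimal [11], and its mean response time $T_1$ under Poisson arrivals is explicit [12]. With $k\ge2$ servers no optimal policy is known. The difficulty is that a job can use only one server at a time, so capacity is wasted when few jobs are present. Against adversarial arrivals, no online policy has a bounded competitive ratio [9].

For Poisson arrivals, progress has come from comparing $k$ servers of speed $1/k$ with one server of speed $1$. Write $\mathrm{SRPT}_k$ for the policy that serves the $k$ jobs of least remaining size. Grosof, Scully and Harchol-Balter [5] showed that $T(\mathrm{SRPT}_k)/T_1\to1$ as $\rho\to1$, under a tail condition slightly stronger than finite variance. Their later work [14], refined by Scully [13] and extended by Hong and Scully [8], led to the bound

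$$
T(\mathrm{SRPT}_k)-T_1\le \frac{C(k-1)}{\lambda}\log\frac1{1-\rho}, \tag{1.1}
$$

where $\lambda$ is the arrival rate and $C$ is an absolute constant. More recently, Wang and Grosof [15] obtained improved lower bounds for arbitrary policies. Grosof and Hurtado-Lange [4] constructed a modification of $\mathrm{SRPT}_k$ that performs strictly better at every load. To our knowledge, these results leave two questions open. Does the loss of an optimal policy relative to pooling stay bounded in heavy traffic? And does $\mathrm{SRPT}_k$ stay within a bounded distance of optimal?

The goal of this work is to answer both. Let $T_k^*$ be the optimal mean response time and let $S$ denote a job size. Theorem 3.2 shows that

$$
\frac{k-1}{2}\,\mathbb ES\ \le\ T_k^*-T_1\ \le\ 800\,k^2\,\mathbb ES \tag{1.2}
$$

for all size distributions and all $\rho<1$. The lower bound is a queueing version of the inequality of Eastman, Even and Isaacs [3], and the upper bound is our main result. Theorem 3.3 shows that the answer to the second question is no. It also shows that the dependence on $\rho$ in (1.1) is sharp.

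The logarithm arises because $\mathrm{SRPT}_k$ loses a constant amount at each scale of job sizes. The loss occurs when the short jobs run out and two long jobs of comparable size are served side by side. Our policy makes this rare by withholding one server from the short jobs whenever their stock is low. The required stock increases with the scale that is to be protected.

Logarithmic safety stocks were used in heavy traffic network control by Harrison [7] and by Bell and Williams [2], and state-dependent stocks were used by Meyn [10]. In those works the number of job classes is fixed and the cost of the stock may diverge in heavy traffic. Here there are arbitrarily many scales, and the total cost of all the stocks must remain bounded. We start from the workload identities of [13, 14] and use exponential test functions in the manner of Hajek [6]. The main new estimate is Lemma 6.1. It bounds, for every admissible policy, how often a range of job sizes is nearly vacant.

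We do not determine the best dependence on $k$ in (1.2), and we have not optimized the constants.

The paper is organized as follows. Section 2 describes the model. Section 3 defines the policy and states the main results. Section 4 expresses the loss relative to pooling in terms of truncated workloads. Section 5 proves the main results, using three estimates whose proofs are given in Section 6. The appendix verifies that the policy is admissible.

The following notation will be used. We write $x\wedge y$ and $x\vee y$ for the minimum and the maximum, $x^+=x\vee0$, and $\mathbb E[X;A]=\mathbb E[X1_A]$. The infimum of the empty set is $\infty$.

## 2. Queueing Model

### 2.1. System structure

Jobs arrive according to a Poisson process of rate $\lambda$. Their sizes are i.i.d. copies of a strictly positive random variable $S$, are independent of the arrival times, and are revealed on arrival. There are $k$ servers, each of speed $1/k$. A job occupies at most one server at a time, and it can be interrupted and resumed on any server at no cost. We make one standing assumption.

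**Assumption 2.1.** $\rho:=\lambda\,\mathbb ES<1$.

For $r>0$ put

$$
\bar F(r)=\mathbb P(S>r),\qquad \sigma(r)=1-\lambda\,\mathbb E[S;S\le r],\qquad h(r)=\frac{\lambda\bar F(r)}{\sigma(r)}. \tag{2.1}
$$

The function $\sigma$ is right continuous and decreases from $1$ to $1-\rho$.

Let $N$ be the number of jobs present, and let $x_1\le\dots\le x_N$ be their remaining sizes. We call $i$ the *rank* of the job with remaining size $x_i$. Jobs whose remaining sizes become equal keep their previous order.

### 2.2. Scheduling control

A policy selects at each time a set of at most $k$ jobs to serve. The system starts empty. A policy is *admissible* if the following hold.

1. Its decisions do not depend on future arrivals.
2. The served set is right continuous and changes finitely often in bounded time intervals.
3. The policy starts afresh whenever a departure empties the system. The time between two such instants, called a *cycle*, has finite mean.

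For a nonnegative function $\varphi$ of the state and the served set, let

$$
\langle\varphi\rangle=\frac{\mathbb E\int_{\rm cycle}\varphi\,dt}{\mathbb E[\text{cycle length}]}
$$

be its long run average. By Little's law, the mean response time of an admissible policy $\pi$ is $T(\pi)=\langle N\rangle/\lambda$. Let $T_k^*$ be the infimum of $T(\pi)$ over admissible policies. Let $T_1$ be the mean response time of SRPT when $k=1$.

### 2.3. Truncated processes

For $r>0$ define

$$
N_r=\#\{i:x_i\le r\},\qquad W_r=\sum_{i:\,x_i\le r}x_i,\qquad I_r=1-\frac1k\#\{\text{served } i:x_i\le r\}.
$$

Thus $I_r$ is the capacity that is idle or is spent on jobs larger than $r$.

A job of initial size greater than $r$ *crosses* $r$ when its remaining size reaches $r$. Simultaneous events are processed one at a time in order of rank. Quantities at a crossing are evaluated just before it, so that $N_r$ and $W_r$ then involve exactly the jobs of lower rank. Put

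$$
\langle\varphi\rangle_r=\frac{\mathbb E\sum_{\text{crossings of $r$ in a cycle}}\varphi}{\mathbb E[\text{cycle length}]}.
$$

Every job with $S>r$ crosses $r$ once. Every job receives service $S\wedge r$ while its remaining size is at most $r$. Hence, for every admissible policy,

$$
\langle1\rangle_r=\lambda\bar F(r),\qquad \langle I_r\rangle=1-\lambda\,\mathbb E(S\wedge r),\qquad \langle I_r\rangle+r\langle1\rangle_r=\sigma(r). \tag{2.2}
$$

A served job shrinks at rate $1/k$. A change of variables therefore gives, for a nonnegative measurable family $\varphi_r$,

$$
\int_0^\infty\langle\varphi_r\rangle_r\,dr=\Big\langle\frac1k\sum_{\text{served } i}\varphi_{x_i}\Big\rangle. \tag{2.3}
$$

In the $i$th term on the right, job $i$ is treated as about to cross $x_i$.

Finally, a function of the state has the same value at both ends of a cycle. So its expected total increase over a cycle equals its expected total decrease. In this equality the jumps caused by arrivals may be replaced by their Poisson compensator. We call the result the *balance equation* of the function.

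## 3. Main Results

Let $k\ge2$. If $1-\rho\ge1/(8k)$, the proposed policy is $\mathrm{SRPT}_k$.

Suppose now that $1-\rho<1/(8k)$. Rescaling size and time by a common factor changes neither $\rho$ nor $T(\pi)/\mathbb ES$. We choose the unit so that $\inf\{r:\sigma(r)\le1/(8k)\}=1$. Then

$$
\sigma(1)\le\frac1{8k}<\sigma(y)\qquad\text{for all }y<1. \tag{3.1}
$$

For $j=0,1,2,\dots$ define

$$
t_j=100k\,2^j,\qquad a_j=64k\,t_j,\qquad b_j=8k\,a_j,
$$

$$
r_j=\inf\{r\ge e^{t_j}:\ \sigma(r)\le e^{-t_j}\sigma(e^{t_j})\}. \tag{3.2}
$$

The sequence $r_j$ is nondecreasing, and $1<a_j<e^{t_j}\le r_j$. We call $j$ a *level* if $r_j<\infty$. Since $\sigma\ge1-\rho$, there are finitely many levels. The *stock* at level $j$ is

$$
U_j=\sum_{i:\,x_i\le r_j}\big((x_i\vee1)\wedge a_j\big).
$$

Level $j$ is *depleted* if $U_j\le b_j$.

**Definition 3.1 (Control policy).** The policy $\pi^*$ acts as follows.

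- If no level is depleted, serve the $N\wedge k$ smallest jobs.
- Otherwise let $J$ be the highest depleted level.
  - If $N_{a_J}<k$, serve the $N\wedge k$ smallest jobs.
  - If $N_{a_J}\ge k$, serve the $k-1$ smallest jobs. Give the last server to the smallest job of remaining size greater than $a_J$, and idle it if there is no such job.

In the last case we say that a server is *reserved at level $J$*.

**Remark 3.1.** The policy always serves the $N\wedge(k-1)$ smallest jobs. Whenever level $j$ is depleted, the jobs of remaining size at most $a_j$ occupy at most $k-1$ servers. By (3.1), these jobs bring more work than $k-1$ servers can process, so the stock tends to grow.

**Remark 3.2.** The parameters are chosen to keep the estimates simple. With these values $\pi^*$ differs from $\mathrm{SRPT}_k$ only when $1-\rho\le e^{-100k}$. They are not intended for practical use.

The following is our main result.

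**Theorem 3.2.** *For every $k\ge2$, and every $\lambda$ and $S$ satisfying Assumption 2.1, the policy $\pi^*$ is admissible and*

$$
T_1+\frac{k-1}{2}\,\mathbb ES\ \le\ T_k^*\ \le\ T(\pi^*)\ \le\ T_1+800\,k^2\,\mathbb ES .
$$

The next theorem shows that $\mathrm{SRPT}_k$ satisfies no such bound. Its tail condition holds whenever $\mathbb ES^{2+\epsilon}<\infty$ for some $\epsilon>0$.

**Theorem 3.3.** *Fix $k\ge2$ and a size distribution with $\mathbb ES=1$ and $\int_0^\infty\bar F(x)^{1/2}dx<\infty$. There are $c,r_*\in(0,\infty)$ such that, for all $\rho\in[1/2,1)$,*

$$
T(\mathrm{SRPT}_k)-T_1\ \ge\ c\int_{r_*}^\infty h(r)\,dr. \tag{3.3}
$$

*Consequently, as $\rho\uparrow1$:*

1. *If $S$ is unbounded, then $T(\mathrm{SRPT}_k)-T_k^*\to\infty$.*
2. *If $\bar F(x)\sim Cx^{-\alpha}$ with $C>0$ and $\alpha>2$, then $T(\mathrm{SRPT}_k)-T_k^*$ is eventually at least a positive multiple of $\log\frac1{1-\rho}$.*

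## 4. Pooled System and Workload Formulation

For an admissible policy define

$$
D_r=\langle I_rW_r\rangle+r\langle W_r\rangle_r . \tag{4.1}
$$

The next lemma combines the work integral and work decomposition identities of [13, 14]. The integral representation of $N$ also appears in [1]. We include a proof because we assume only a first moment.

**Lemma 4.1.** *For every admissible policy $\pi$,*

$$
\lambda\big(T(\pi)-T_1\big)=\int_0^\infty\frac{D_r}{\sigma(r)\,r^2}\,dr,\qquad\text{where}\quad T_1=\int_0^\infty\frac{\mathbb E(S\wedge r)^2}{2\sigma(r)\,r^2}\,dr<\infty. \tag{4.2}
$$

*Proof.* The process $W_r$ decreases at rate $1-I_r$. It jumps by $S$ at an arrival with $S\le r$, and by $r$ at a crossing of $r$. The balance equation of $W_r^2/2$ is therefore

$$
\langle(1-I_r)W_r\rangle=(1-\sigma(r))\langle W_r\rangle+r\langle W_r\rangle_r+\frac\lambda2\,\mathbb E(S\wedge r)^2 .
$$

If $\langle W_r\rangle<\infty$, this rearranges to

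$$
\sigma(r)\langle W_r\rangle=\frac\lambda2\,\mathbb E(S\wedge r)^2+D_r. \tag{4.3}
$$

In general, apply the same argument to $\int_0^{W_r}(v\wedge M)\,dv$. When $W_r$ jumps by $s$, this function increases by at most $s(W_r\wedge M)+s^2/2$. It follows that $\sigma(r)\langle W_r\wedge M\rangle$ is at most the right side of (4.3). Letting $M\to\infty$ shows that (4.3) also holds when $\langle W_r\rangle=\infty$.

Since $\int_x^\infty xr^{-2}dr=1$, we have $N=\int_0^\infty W_r\,r^{-2}dr$. Divide (4.3) by $\sigma(r)r^2$ and integrate. For single server SRPT we have $D_r=0$, which identifies the first term as $\lambda T_1$. This term is finite because $\int_0^\infty(S\wedge r)^2r^{-2}dr=2S$. ∎

**Corollary 4.2.** *Every admissible policy satisfies $T(\pi)\ge T_1+\frac{k-1}2\mathbb ES$.*

*Proof.* Let $n$ be the number of busy servers, so that $\langle n\rangle=k\rho$. We have

$$
kI_r=k-n+\sum_{\text{served } j}1_{\{x_j>r\}},\qquad \int_0^{x_j}\frac{W_r}{r^2}\,dr=\sum_{i<j}\Big(1-\frac{x_i}{x_j}\Big).
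$$

Together with (2.3), these identities give

$$
\int_0^\infty\frac{D_r}{r^2}\,dr=\frac1k\Big\langle(k-n)N+\sum_{\text{served } j}(j-1)\Big\rangle\ge\frac1k\Big\langle(k-n)n+\frac{n(n-1)}2\Big\rangle\ge\frac{(k-1)\rho}2 .
$$

The claim follows from (4.2) and $\sigma\le1$. ∎

Formula (4.2) explains the form of the policy. By (2.2), $D_r/\sigma(r)$ is an average of $W_r$ over the occasions on which capacity is spent above $r$. Under $\mathrm{SRPT}_k$ we have $N_r<k$ on all such occasions, but $W_r$ can still be of order $r$. This produces an integral of the form $\int dr/r$. When a server reserved at level $j$ works above $r$, we have instead $W_r\le b_j$, and $b_j$ is at most logarithmic in $r_j$. We must show that reservation makes the event $\{N_r<k\}$ rare, and that reservation at high levels is itself rare.

## 5. Proofs of the Main Results

### 5.1. Proof of Theorem 3.2

In this subsection all averages refer to $\pi^*$, which is admissible by Lemma A.1.

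Let $D_r^\circ$ be defined by (4.1) with the factor $1_{\{N_r<k\}}$ inserted in both terms. If $N_r\ge k$, then only a reserved server can make $I_r$ positive or cause a crossing of $r$. Hence

$$
D_r=D_r^\circ+\sum_{\text{levels } j}D_r^j, \tag{5.1}
$$

where $D_r^j$ is the part of (4.1) on which $N_r\ge k$ and a server is reserved at level $j$. Put

$$
p(r)=\langle1_{\{N_r<k\}}\rangle+\langle1_{\{N_r<k\}}\rangle_r .
$$

The following two results are proved in Section 6. The first bounds the frequency of starvation, and the second bounds the cost of the stocks.

**Theorem 5.1.** *If $j$ is a level and $r_j\le r<r_{j+1}$, then $p(r)\le e^{-5t_j}\sigma(r)$.*

**Theorem 5.2.** *For every level $j$,*

$$
\int_0^\infty\frac{D_r^j}{\sigma(r)\,r^2}\,dr\le t_j^5e^{-t_j/4}.
$$

We also need some elementary bounds on $D_r^\circ$.

**Lemma 5.3.** *The following hold.*

1. *$D_r^\circ\le kr\sigma(r)$ for $r>0$, and $D_r^\circ\le kr^2p(r)$ for $r\ge1$.*
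2. *$\int_0^\infty D_r^\circ\,r^{-2}dr\le2k\rho$.*
3. *$\int_s^\infty D_r^\circ\,r^{-2}dr\le2k\,(\sigma(s)\wedge p(s))$ for $s>0$.*

*Proof.* On $\{N_r<k\}$ we have $W_r\le kr$. With (2.2), this gives part 1. Only the $k-1$ smallest jobs contribute to $W_r$ on this event, so

$$
\int_0^\infty W_r1_{\{N_r<k\}}\,r^{-2}dr\le N\wedge(k-1). \tag{5.2}
$$

The right side is at most the number of busy servers, whose mean is $k\rho$. The crossing term contributes at most $k\int_0^\infty\lambda\bar F(r)\,dr=k\rho$. This proves part 2.

For part 3, put $q=\langle I_s1_{\{N_s<k\}}\rangle$ and note that $q\le\sigma(s)\wedge p(s)$. For $r\ge s$ we have $I_r\le I_s$ and $N_r\ge N_s$. By (5.2), the first term of $D_r^\circ$ contributes at most $kq$. By (2.3), the second contributes at most

$$
k\int_s^\infty\langle1_{\{N_r<k\}}\rangle_r\,dr=k\Big\langle\frac1k\#\{\text{served } i\le k:\ x_i>s\}\Big\rangle\le kq. \qquad ∎
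$$

*Proof of Theorem 3.2.* The lower bound is Corollary 4.2. If $1-\rho\ge1/(8k)$, then $D_r=D_r^\circ$. In this case (4.2) and Lemma 5.3(2) give $T(\pi^*)-T_1\le16k^2\,\mathbb ES$.

Assume now that $1-\rho<1/(8k)$. For an interval $B$ write

$$
\Delta(B)=\int_B\frac{D_r^\circ}{\sigma(r)r^2}\,dr.
$$

By (3.1) and parts 2 and 1 of Lemma 5.3,

$$
\Delta\big((0,1)\big)\le16k^2,\qquad \Delta\big([1,e^{t_0})\big)\le kt_0 .
$$

For $i=0,\dots,t_0$ let $s_i=\inf\{r\ge e^{t_0}:\sigma(r)\le e^{-i}\sigma(e^{t_0})\}$. Then $s_0=e^{t_0}$ and $s_{t_0}=r_0$. On each nonempty interval $[s_i,s_{i+1})$ we have $\sigma(r)\ge\sigma(s_i)/e$. Lemma 5.3(3) therefore gives

$$
\Delta\big([e^{t_0},r_0)\big)\le2ekt_0 .
$$

Next let $j$ be a level and put $t=t_j$, so that $t_{j+1}=2t$. By Theorem 5.1 and Lemma 5.3(1), the part of $[r_j,r_{j+1})$ below $e^{2t}$ contributes at most $ke^{-3t}$.

The remaining part is $[s,r_{j+1})$ with $s=r_j\vee e^{2t}$. Suppose it is nonempty. By (3.2), on this interval

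$$
\sigma(r)>e^{-2t}\sigma(e^{2t})\ge e^{-2t}\sigma(s).
$$

By Lemma 5.3(3) and Theorem 5.1, it contributes at most $2ke^{2t}p(s)/\sigma(s)\le2ke^{-3t}$. Hence

$$
\Delta\big([r_j,r_{j+1})\big)\le3ke^{-3t_j}.
$$

The intervals considered cover $(0,\infty)$. From (4.2), (5.1) and Theorem 5.2,

$$
\lambda\big(T(\pi^*)-T_1\big)\le16k^2+(1+2e)\,100k^2+\sum_{j\ge0}\big(3ke^{-3t_j}+t_j^5e^{-t_j/4}\big).
$$

The sum is less than $1$, because $3k\le t_j$ and $t_j\ge200\cdot2^j$. So the right side is at most $700k^2$. Finally $1/\lambda=\mathbb ES/\rho$ and $\rho>15/16$, which gives the stated bound. ∎

### 5.2. Proof of Theorem 3.3

Assume the hypotheses of Theorem 3.3, so that $\lambda=\rho\in[1/2,1)$. Given $\delta\in(0,1/4)$ and $r\ge1$, consider an auxiliary $\mathrm{SRPT}_k$ system. It starts with total work at most $\delta r$, and it receives only the arrivals of size at most $\delta r$. Define:

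- $\tau$, the instant at which the total time spent by this system with fewer than $k$ jobs reaches $kr/2$;
- $Z$, the time it spends empty before $\tau$;
- $\zeta$, the time of the first arrival of size greater than $\delta r$.

The next lemma is proved in Section 6.

**Lemma 5.4.** *There are $\delta\in(0,1/4)$ and $c_1,r_*\in(0,\infty)$, depending only on $k$ and the law of $S$, such that $\mathbb E[Z;\zeta>\tau]\ge c_1r$ for all $r\ge r_*$ and all such initial states.*

*Proof of Theorem 3.3.* Consider $\mathrm{SRPT}_k$ and fix $r\ge r_*$. Call a crossing of $r$ *light* if $W_r\le\delta r$, and *heavy* otherwise. Each heavy crossing contributes at least $\delta r^2$ to the cycle sum that defines $D_r$.

At a light crossing, tag the crossing job and start the auxiliary system from the jobs of lower rank. Consider the episode of length $\tau\wedge\zeta$ that follows. During the episode the auxiliary jobs have priority over all others, and the tagged job is served exactly when there are fewer than $k$ of them. Its remaining size therefore stays in $[r/2,r]$. In particular no further light crossing occurs, so distinct episodes are disjoint.

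Suppose that $\zeta>\tau$. If another job crosses $r$ during the episode, it contributes at least $r^2/2$. If none does, then $I_rW_r\ge r/4$ whenever the auxiliary system is empty. Since $Z\le kr/2$ and $k\ge2$, the episode contributes at least $rZ/(2k)$ in both cases. By the strong Markov property and Lemma 5.4, its expected contribution is at least $c_1r^2/(2k)$.

One of the two types of crossing has rate at least $\lambda\bar F(r)/2$. Hence $D_r\ge cr^2\lambda\bar F(r)$ for some $c>0$ that does not depend on $r$ or $\rho$. Now (3.3) follows from (4.2).

Where $\bar F(r)>0$ we have

$$
\frac1{h(r)}=\mathbb E[S\mid S>r]+\frac{1-\rho}{\lambda\bar F(r)}. \tag{5.3}
$$

Suppose $S$ is unbounded, and put $m(r)=\mathbb E[S\mid S>r]$. As $\rho\uparrow1$, the integral in (3.3) increases to $\int_{r_*}^\infty dr/m(r)$. For every $s$,

$$
\int_s^\infty\frac{dr}{m(r)}\ge\frac{\int_s^\infty\bar F(r)\,dr}{\mathbb E[S;S>s]}=1-\frac s{m(s)} .
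$$

If the integral converged, this would force $m(s)/s\to1$, which in turn makes it diverge. So it diverges, and part 1 follows from Theorem 3.2.

In the setting of part 2, (5.3) shows that $rh(r)$ is bounded away from zero for $r_*\le r\le(1-\rho)^{-1/(\alpha-1)}$, uniformly in $\rho$. The claim follows from (3.3) and Theorem 3.2. ∎

## 6. Proofs of Theorems 5.1 and 5.2, and Lemma 5.4

We begin with three properties of $h$. It is nonincreasing, by (5.3). It satisfies $h(y)\le1/y$, since $\sigma(y)\ge\lambda y\bar F(y)$. Also,

$$
\int_y^rh(x)\,dx\le1+\log\frac{\sigma(y)}{\sigma(r)},\qquad 0<y\le r. \tag{6.1}
$$

To see (6.1), let $\nu(x)=1-\lambda\mathbb E(S\wedge x)$. Then $\nu'=-\lambda\bar F$ almost everywhere, and $\sigma(x)\ge\nu(x)\vee\sigma(r)$ for $x\le r$. The substitution $v=\nu(x)$ bounds the integral by $\int_0^{\sigma(y)}dv/(v\vee\sigma(r))$, which equals the right side of (6.1).

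For $0<y<r$ define

$$
f_{y,r}=\exp\{-h(y)W_y-3(N_r-N_y)\},\qquad \Phi(y,r)=\sigma(r)\exp\Big\{\frac12\int_y^rh(x)\,dx\Big\}.
$$

By (6.1),

$$
\Phi(y,r)\le2\sqrt{\sigma(y)\sigma(r)}. \tag{6.2}
$$

The following estimate is used in the proofs of both theorems.

**Lemma 6.1.** *For every admissible policy and all $0<y<r$,*

$$
\langle I_yf_{y,r}\rangle\le\Phi(y,r),\qquad y\,\langle f_{y,r}\rangle_y\le\Phi(y,r).
$$

*Proof.* Fix $r$, and write $f_y=f_{y,r}$ and $L(y)=\langle I_yf_y\rangle$. The function $f_y$ changes in four ways.

- Service increases it at rate $h(y)(1-I_y)f_y$.
- A crossing of $y$ multiplies it by $e^{3-yh(y)}\ge e^2$.
- A crossing of $r$ decreases it by at most $1$.
- Arrivals decrease it at a compensated rate of at most $\big(h(y)(1-\sigma(y))+\lambda\bar F(y)\big)f_y=h(y)f_y$.

Since $e^2-1\ge2$, the balance equation gives

$$
2\langle f_y\rangle_y\le h(y)L(y)+\lambda\bar F(r). \tag{6.3}
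$$

For $y<x<r$ we have $f_y\le f_x$, because $h(x)\le h(y)$ and $xh(x)\le3$. This remains true whichever side of $x$ the jobs of remaining size exactly $x$ are counted on. Moreover,

$$
I_y=I_r+\frac1k\#\{\text{served } i:\ y<x_i\le r\}.
$$

Using (2.3), then (6.3), and then (2.2), we obtain

$$
L(y)\le\langle I_r\rangle+\int_y^r\langle f_x\rangle_x\,dx\le\sigma(r)+\frac12\int_y^rh(x)L(x)\,dx .
$$

Since $L\le1$, Gronwall's inequality yields $L(y)\le\Phi(y,r)$. For the second bound, multiply (6.3) by $y$ and use $yh(y)\le1$ and $\lambda y\bar F(r)\le\sigma(r)\le\Phi(y,r)$. ∎

The next lemma removes the factor $I_y$.

**Lemma 6.2.** *Assume (3.1). For $3\le a<r$ let*

$$
g_{a,r}=\exp\Big\{-\frac3a\sum_{i:\,x_i\le r}(x_i\wedge a)\Big\}.
$$

*Then every admissible policy satisfies $\langle g_{a,r}\rangle\le11ka\,\Phi(a,r)$.*

*Proof.* Write $g=g_{a,r}$, and note that $g\le f_{a,r}$. The balance equation of $g$ and Lemma 6.1 give

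$$
\Big(\frac3a-\lambda\,\mathbb E\big[1-e^{-3S/a}\big]\Big)\langle g\rangle\le\frac3a\langle I_ag\rangle+\lambda\bar F(r)\le\frac4a\,\Phi(a,r). \tag{6.4}
$$

We always have $1-e^{-3s/a}\le3s/a$. For $s\ge1$, concavity and the inequality $1-e^{-u}\le u-u^2/3$ on $[0,1]$ give

$$
1-e^{-3s/a}\le s\,(1-e^{-3/a})\le\frac{3s}a\Big(1-\frac1a\Big).
$$

So the coefficient of $\langle g\rangle$ in (6.4) is at least

$$
\frac3{a^2}\big(1-\rho+\lambda\mathbb E[S;S\ge1]\big)=\frac{3\,\sigma(1-)}{a^2}\ge\frac3{8ka^2}.
$$

The result follows because $32/3<11$. ∎

### 6.1. Proof of Theorem 5.1

Fix a level $j$ and $r\in[r_j,r_{j+1})$. Write $t,a,b$ for $t_j,a_j,b_j$, and put

$$
\theta=\frac1{8k^2},\qquad U=\sum_{i:\,x_i\le r}\big((x_i\vee1)\wedge a\big),\qquad G=\int_0^1e^{-\theta(U-N_y)}\,dy .
$$

Note that $U\ge U_j$ and $0<G\le1$. The process $G$ jumps only at arrivals and at crossings of $r$. In particular it does not jump at departures. We estimate the terms in its balance equation.

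*Jumps.* The integrand in $G$ is at least $e^{-\theta U}$. An arrival of size $S\le r$ multiplies it by a factor of at most $e^{-\theta}$ for $y<S$, and leaves it unchanged otherwise. By (3.1), arrivals decrease $G$ at a compensated rate of at least

$$
(1-e^{-\theta})(1-\sigma(1))\,e^{-\theta U}\ge\theta\Big(1-\frac1{4k}\Big)e^{-\theta U}.
$$

Similarly, each crossing of $r$ decreases $G$ by at least $(\theta/2)e^{-\theta U}$.

*Service.* Service of a job larger than $a$ does not change $G$ between crossings. Service of a job of rank $i$ with $x_i\le1$ increases $G$ at rate $k^{-1}e^{-\theta U}(e^{\theta i}-e^{\theta(i-1)})$. Service of a job with $1<x_i\le a$ increases $G$ at rate $\theta G/k\le(\theta/k)e^{-\theta(U-N_1)}$. Thus every served job of rank at most $k$ contributes at most

$$
\frac\theta k\,e^{\theta k}e^{-\theta U}\le\frac\theta k\Big(1+\frac1{4k}\Big)e^{-\theta U}. \tag{6.5}
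$$

If $U\le b$, then level $j$ is depleted. At most $k-1$ jobs of remaining size at most $a$ are then served, and all of them have rank at most $k$. So service increases $G$ at a total rate of at most $\theta(1-\frac3{4k})e^{-\theta U}$.

If $U>b$, a job of rank greater than $k$ and remaining size at most $a$ may be served by a reserved server. This requires $J<j$, and then $N_1\le U_J\le b_J\le b/2<U/2$. Such a job therefore contributes at most $(\theta/k)e^{-\theta U/2}$. With (6.5), the total rate is at most $2\theta e^{-\theta U/2}$.

The balance equation of $G$, divided by $\theta$, now gives

$$
\frac1{2k}\langle e^{-\theta U}\rangle+\frac12\langle e^{-\theta U}\rangle_r\le2\big\langle e^{-\theta U/2}1_{\{U>b\}}\big\rangle\le2e^{-\theta b/4}\langle g_{a,r}\rangle. \tag{6.6}
$$

The last step uses $e^{-\theta U/4}\le g_{a,r}$, which holds because $a\ge96k^2$.

On $\{N_r<k\}$ we have $U\le ka$. Also $\theta ka=8t$ and $\theta b/4=16t$. By (6.6) and Lemma 6.2,

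$$
p(r)\le4ke^{-8t}\langle g_{a,r}\rangle\le44k^2a\,e^{-8t}\,\Phi(a,r).
$$

Since $r<r_{j+1}$, either $r\le e^{2t}$ or $\sigma(r)>e^{-2t}\sigma(e^{2t})$. Use $h(x)\le1/x$ below $e^{2t}$ and (6.1) above it. This gives $\int_1^rh\le1+4t$, and so $\Phi(a,r)\le2e^{2t}\sigma(r)$. Therefore

$$
p(r)\le5632\,k^3t\,e^{-6t}\sigma(r)\le e^{-5t}\sigma(r),
$$

where we used $k\le t/100$ and $t\ge200$. ∎

### 6.2. Proof of Theorem 5.2

Fix a level $j$, and write $t,a,b,r$ for $t_j,a_j,b_j,r_j$. By (3.2) and (6.2),

$$
\Phi(y,r)\le2e^{-t/2}\sigma(y)\qquad\text{for }0<y<e^t. \tag{6.7}
$$

We split the integral of $D_y^j/(\sigma(y)y^2)$ into three ranges.

*The range $y<a$.* A server reserved at level $j$ causes no crossing of $y$. Hence $D_y^j\le k^{-1}\langle W_y1_{\{U_j\le b\}}\rangle$. On $\{U_j\le b\}$ we have

$$
\int_0^aW_y\,y^{-2}dy\le N_a\le b,\qquad g_{a,r}\ge e^{-3b/a}=e^{-24k}.
$$

By Lemma 6.2 and (6.7), this range contributes at most

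$$
\frac{b\,e^{24k}}{k\,\sigma(a)}\,\langle g_{a,r}\rangle\le176\,ka^2e^{24k-t/2}.
$$

*The range $a<y<e^t$.* Consider a time or a crossing that contributes to $D_y^j$. The reserved server is idle or is working above $y$, so every job counted in $N_y$ has remaining size at most $a$. Consequently

$$
W_y+a(N_r-N_y)\le U_j\le b .
$$

Thus $W_y\le b$. Since $h(y)\le1/a$, we also have $f_{y,r}\ge e^{-24k}$. Lemma 6.1 and (6.7) give

$$
D_y^j\le b\,e^{24k}\big(\langle I_yf_{y,r}\rangle+y\langle f_{y,r}\rangle_y\big)\le4b\,e^{24k-t/2}\sigma(y).
$$

This range contributes at most $32k\,e^{24k-t/2}$.

*The range $y\ge e^t$.* As in the previous range, $W_y\le b$ whenever there is a contribution. By (2.2), $D_y^j\le b\,\sigma(y)$. This range contributes at most $be^{-t}$.

Since $24k\le t/4$ and $k\le t/100$, the three contributions sum to at most

$$
216\,ka^2e^{-t/4}=884736\,k^3t^2e^{-t/4}\le t^5e^{-t/4}. \qquad ∎
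$$

### 6.3. Proof of Lemma 5.4

In this subsection $N$, $W$ and $I$ denote the number of jobs, the total work and the idle capacity of the auxiliary system. Constants depend only on $k$ and the law of $S$. Since $\bar F^{1/2}$ is monotone and integrable, $x\bar F(x)^{1/2}\to0$ as $x\to\infty$.

Put $\kappa(u)=u-\lambda\,\mathbb E[1-e^{-uS};S\le\delta r]$. The function $(v-1+e^{-v})/v^2$ is decreasing, and $1/2\le\lambda<1$. Hence

$$
\kappa(u)\ge c_0u^2\quad\text{for }0\le u\le1,\qquad c_0=\tfrac12\,\mathbb E[S-1+e^{-S}]>0. \tag{6.8}
$$

The process $e^{-uW}$ has drift $(\kappa(u)-uI)e^{-uW}$, and $\int_0^\tau I\,dt\le kr/2$. Dynkin's formula therefore gives

$$
\kappa(u)\,\mathbb E\int_0^\tau e^{-uW}dt\le1+ukr/2. \tag{6.9}
$$

Let $x_*\ge1$ be so large that $x\bar F(x)^{1/2}\le1$ for all $x\ge x_*$. For $x\in[x_*,\delta r]$, let $B_x$ be the time before $\tau$ during which $N<k$ and the largest remaining size lies in $(x,2x]$. Put

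$$
u=\bar F(x)^{1/2}\vee r^{-1},\qquad H=(kx)\wedge\sum_i\big((x_i-x)^+\wedge x\big).
$$

Then $ux\le1$. Let $\dot H\le0$ be the rate of change of $H$ due to service. An arrival increases $H$ by at most $x1_{\{S>x\}}$. By (6.8), the drift of $He^{-uW}$ is at most

$$
e^{-uW}\big(\dot H+\kappa(u)H+x\bar F(x)\big)\le e^{-uW}\big(\dot H+(k+c_0^{-1})\,x\,\kappa(u)\big).
$$

At the times counted in $B_x$ we have $\dot H\le-1/k$ and $e^{-uW}\ge e^{-2k}$. Dynkin's formula and (6.9) now yield

$$
\mathbb EB_x\le C\big(x+r\,x\bar F(x)^{1/2}\big),
$$

where $C$ does not depend on $\delta$ or $x_*$. Summing over the values $x=2^ix_*<\delta r$, $i\ge0$, gives

$$
\sum_x\mathbb EB_x\le2Cr\Big(\delta+\int_{x_*/2}^\infty\bar F(v)^{1/2}dv\Big).
$$

Fix $\delta$ small and $x_*$ large so that the right side is at most $kr/4$.

All auxiliary jobs have size at most $\delta r$. So the expected time before $\tau$ with fewer than $k$ jobs, all of remaining size at most $x_*$, is at least $kr/4$. From any such state, the system is empty $kx_*$ time units later unless an arrival intervenes. This happens with probability at least $e^{-kx_*}$. Integrating over the starting time gives

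$$
\mathbb EZ\ge e^{-kx_*}\,kr/4-kx_*. \tag{6.10}
$$

It remains to show that $\mathbb P(\zeta\le\tau)\to0$ as $r\to\infty$, uniformly in $\lambda$ and the initial state. Let $A(t)$ be the work arriving to the auxiliary system by time $t$. Let $\tau'$ be the first time that $t-A(t)=kr$, which is finite almost surely. The cumulative idle capacity at time $\tau'$ is at least $kr-\delta r\ge kr/2$, so $\tau\le\tau'$.

The martingale $\exp\{u(t-A(t))-\kappa(u)t\}$ is bounded up to time $\tau'$. Hence $\mathbb Ee^{-\kappa(u)\tau'}=e^{-ukr}$. Take $u=(\bar F(\delta r)/c_0)^{1/2}$, which is at most $1$ for large $r$. The time $\zeta$ is independent of the auxiliary system, and it is exponential with rate $\lambda\bar F(\delta r)\le\kappa(u)$. Therefore

$$
\mathbb P(\zeta\le\tau)\le1-e^{-ukr}\le kr\big(\bar F(\delta r)/c_0\big)^{1/2}\longrightarrow0 .
$$

Since $Z\le kr/2$, the lemma follows from (6.10). ∎

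## Appendix A. Admissibility of the Proposed Policy

**Lemma A.1.** *The policies $\pi^*$ and $\mathrm{SRPT}_k$, $k\ge1$, are admissible.*

*Proof.* We regard $\mathrm{SRPT}_k$ as the policy of Definition 3.1 with no levels. Decisions depend only on the current state.

A bounded time interval contains finitely many arrivals, departures, and crossings of the values $a_j$ and $r_j$ at the levels $j$. Between these events the order of the jobs is preserved and each $U_j$ is nonincreasing. Each level therefore becomes depleted at most once between events. So the served set is well defined and changes finitely often.

Choose $M\ge1$ larger than $b_j$ for every level $j$, and such that $k\lambda\mathbb E(S-M)^+\le(1-\rho)/2$. Let

$$
W=\sum_ix_i,\qquad V=W+k\sum_i(x_i-M)^+.
$$

Arrivals increase $V$ at a mean rate of at most $(1+\rho)/2$.

A reserved server can be idle only if $W\le M$. So when $W>kM$, either all servers are busy, or $N<k$ and a job larger than $M$ is in service. In both cases service decreases $V$ at rate at least $1$. Since $V\ge0$ and $V(0)=0$, the expected time in $[0,t]$ with $W\le kM$ is at least $(1-\rho)t/2$.

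From such a state the system empties within time $k^2M$ unless an arrival intervenes. Hence the expected time spent empty in $[0,t]$ is at least a positive multiple of $t$ for large $t$. Each cycle contains one empty period, whose mean is $1/\lambda$. By the elementary renewal theorem, cycles have finite mean. ∎
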